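# Where the Griffiths phase begins: exact relaxation laws and the limits of homeostasis in excitatory-inhibitory networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial disorder is thought to stretch the critical point of a neural network into a Griffiths phase, in which activity relaxes as a power of time. For the excitatory-inhibitory model of Pretel, Buendía, Torres and Muñoz, the evidence so far is numerical. Here we treat that model rigorously in the limit of infinite size. With a hyperbolic-tangent gain and any heterogeneity $\varepsilon>0$, a Griffiths phase exists and begins exactly at coupling $\gamma=1$, inside the quiescent phase of the regular network. The activity lies between two power laws, and as $\delta=\gamma-1\to0$ both exponents are asymptotic to $(\sqrt3/4)\,\delta^{-3/2}\ln[1/(\varepsilon\sqrt\delta)]$. No plasticity of inhibitory synapses changes the onset or this law. With a piecewise-linear gain, the activity instead stays bounded away from zero for all $\gamma\ge1$, so any algebraic decay is transient.

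## I. Introduction

Cortical activity is often described in two ways. In one, excitation and inhibition nearly cancel and neurons fire asynchronously [1,2]. In the other, the network sits near a phase transition and produces scale-free avalanches [3]. The second description seems to require fine tuning, and structural disorder offers a way around this.

A large disordered system contains rare regions that are locally active while the bulk is quiescent. If their probability falls exponentially with their size and their lifetime grows exponentially, the mean activity should decay algebraically over a whole interval of couplings. Such an interval is called a *Griffiths phase* [4–6], and it has been proposed as an explanation of critical-like behavior in complex networks and in the brain [7,8].

Pretel *et al.* [9] brought both descriptions into one spatial model. Their simulations show power-law decay for $1.24\le\gamma\le1.32$ when neurons are placed at random. They also find that inhibitory plasticity restores balance, and state that a standard critical point then replaces the Griffiths phase. In simulations of other models, Griffiths effects have survived homeostatic normalization [10]. Finite simulations cannot decide whether such decay is asymptotic, where it begins, or whether plasticity removes it.

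The usual rare-region argument does not settle these questions either. It assumes that the dominant regions are known and that they do not reignite one another. Rigorous work concerns mainly the contact process. Durrett [11] proved polynomial lower bounds on survival times for lattices diluted below their percolation threshold. Klein [12] and Ménard and Singh [13] proved extinction in random environments and on random geometric graphs, respectively. Nguyen and Sly [14] obtained polynomial upper and lower bounds on locally tree-like graphs, and Ref. [15] treats degree-dependent rates. We know of no two-sided power law with a matching leading constant for a percolating two-dimensional network.

In this paper we prove such a law for the model of Ref. [9]. We locate the onset of the Griffiths phase, compute its exponent near the onset, and show that inhibitory plasticity affects neither. We also find that the two gain functions used in Ref. [9] behave differently at long times.

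## II. Model and Methods

We use the binary neurons of Refs. [9,16]. In the regular network, excitatory (E) neurons occupy $\mathbb Z^2$, and we place inhibitory (I) neurons on $2\mathbb Z^2+(\frac12,\frac12)$. Each neuron is then moved to a uniformly random position with probability $\varepsilon$. In the infinite-size limit, each site is thus vacated independently with probability $\varepsilon$, and Poisson processes of E and I neurons are added with densities $\varepsilon$ and $\varepsilon/4$.

An E neuron projects to all other neurons within distance $\sigma_E=3.4$, and an I neuron to those within $\sigma_I=2.3$. Given the states $s_j(t)\in\{0,1\}$, neurons fire independently at time $t+1$ with probabilities

$$f\Big(\frac{\gamma}{k_i}\sum_j\omega_{ij}s_j(t)\Big),\tag{1}$$

where $k_i$ is the in-degree. A neuron without inputs does not fire. The gain vanishes for $x\le0$. For $x>0$, Ref. [9] uses $f(x)=\min(x,1)$ in its main text and $f(x)=\tanh x$ in its Appendix A. We treat both.

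Excitatory weights equal 1. Inhibitory weights equal $-2.5$ in the static model, but we assume only that they are nonpositive. They may depend on the network and on past activity through any translation-invariant rule.

All neurons are active at $t=0$. Let $\rho(t)$ be the expected number of active neurons in a $2\times2$ square, divided by 5. We define

$$\alpha_-=\liminf_{t\to\infty}\frac{-\ln\rho(t)}{\ln t},\qquad \alpha_+=\limsup_{t\to\infty}\frac{-\ln\rho(t)}{\ln t}.$$

We say that the network is in a Griffiths phase when $0<\alpha_-\le\alpha_+<\infty$, so that $\rho(t)$ lies between two power laws.

To compare dynamics, we let a neuron fire whenever an independent uniform random number falls below its firing probability. With the same random numbers, removing inhibition can only add activity. In a purely excitatory network, lowering $\gamma$ or switching neurons off can only reduce it. Angle brackets denote averages over the dynamics on a fixed network, and $k_i^E$ is the excitatory in-degree.

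## III. Results

Both gains satisfy $f(x)\le x$ for $x\ge0$. Hence

$$\langle s_i(t+1)\rangle\le\gamma\,\frac{k_i^E}{k_i}\,\sup_j\langle s_j(t)\rangle.\tag{2}$$

### A. Homogeneous case

For $\varepsilon=0$, the ratio $k_i^E/k_i$ is $36/40$ for E neurons and $32/36$ for I neurons. Equation (2) gives $\rho(t)\le(0.9\gamma)^t$. The regular network therefore relaxes exponentially at least for all $\gamma<10/9$.

### B. Heterogeneous case

Any amount of disorder changes this behavior.

**Theorem.** *Let the gain be $\tanh$, and write $\gamma=1+\delta$.*

*(a) If $\gamma<1$, then $\rho(t)\le\gamma^t$.*

*(b) If $\gamma>1$ and $\varepsilon>0$, then $\alpha_+<\infty$.*

*(c) There is $\delta_0>0$ such that the network is in a Griffiths phase for all $0<\delta<\delta_0$ and all $0<\varepsilon\le1$. As $\delta\to0^+$, $\alpha_\pm/\alpha_0\to1$ uniformly in $\varepsilon$, where*

$$\boxed{\ \alpha_0=\frac{\sqrt3}{4\,\delta^{3/2}}\,\ln\frac{1}{\varepsilon\sqrt\delta}\ }\tag{3}$$

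*(d) For each $1<\gamma<10/9$ there are $c_\gamma,C_\gamma>0$ such that, for all sufficiently small $\varepsilon>0$,*

$$c_\gamma\ln(1/\varepsilon)\le\alpha_-\le\alpha_+\le C_\gamma\ln(1/\varepsilon).$$

Part (a) follows from Eq. (2). The upper bounds on $\alpha_+$ are proved in Appendix A, and the lower bounds on $\alpha_-$ in Appendices B and C. Here we explain informally where Eq. (3) comes from.

A neuron with $k$ excitatory inputs can amplify activity only if $k\tanh(\gamma/k)>1$, which requires $k\gtrsim\delta^{-1/2}$. Near the onset, a lack of inhibition is therefore not enough. An active region must also be dense, and assembling it costs a probability of about $\varepsilon\sqrt\delta$ per neuron.

In a well-mixed group of $n$ such neurons, the active fraction $x$ has drift $\delta x-x^3/3$ and variance $x/n$ per step. The standard large-deviation estimate [17] gives a lifetime $e^{nV}$, with

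$$V=\int_0^{\sqrt{3\delta}}2\Big(\delta-\frac{x^2}{3}\Big)dx=\frac{4}{\sqrt3}\,\delta^{3/2}.\tag{4}$$

Setting $e^{nV}=t$ in $(\varepsilon\sqrt\delta)^n$ gives $t^{-\alpha_0}$.

The proof has to overcome two problems. First, a region of fixed density is not well mixed when $n\to\infty$. We show that a chain of weakly linked, well-mixed blocks still attains the rate $V$ per neuron. Second, rare regions communicate through the bulk. We sum over all sequences of reignitions and show that no arrangement does better at leading order.

The same exponent governs individual samples. Near the onset, a typical network of $N$ neurons stays active for a time $N^z$, with $z$ asymptotic to $1/\alpha_0$ (Appendix D).

The piecewise-linear gain behaves differently, because it allows firing with probability one.

**Proposition.** *Let $f(x)=\min(x,1)$ for $x>0$, and let $\varepsilon>0$. Then $\rho(t)\le\gamma^t$ for $\gamma<1$, while $\inf_{\gamma\ge1}\inf_t\rho(t)>0$.*

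*Proof.* The first claim follows from Eq. (2). For the second, a $2\times2$ square contains with positive probability two E neurons whose only inputs are each other. For $\gamma\ge1$, both fire at every step. ∎

With this gain, the long-time activity jumps at $\gamma=1$, and no coupling gives an asymptotic power-law decay to zero. This is compatible with the curves of Ref. [9], read as an intermediate-time regime. The pairs used above are extremely rare: at $\varepsilon=1$, emptying a disc of radius $\sigma_E$ of E neurons costs a factor of about $e^{-36}$.

### C. Regulatory mechanisms leave the Griffiths phase in place

In the homeostatic rule of Ref. [9], the output strength of an I neuron rises by $\eta_p$ when it fires and falls by $\eta_d$ when it does not. The theorem covers this rule and every other rule that acts only on inhibitory weights and keeps them inhibitory. Our lower bounds on $\rho$ use regions that receive no inhibition, and our upper bounds discard inhibition altogether. Inhibitory plasticity can balance the input of typical neurons, but it cannot restore exponential relaxation for any $\gamma>1$.

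Equalizing the total excitatory input does not help either. Parts (a)–(c) hold with the same proofs when $k_i$ is replaced by $k_i^E$ in Eq. (1). A cap on the in-degree does move the onset: if $k_i^E\le K$ for all neurons, Eq. (C1) below gives exponential decay whenever $K\tanh(\gamma/K)<1$.

Finally, with the piecewise-linear gain, $\gamma\ge1$ and $\varepsilon>0$, the rule of Ref. [9] does not reach a stationary weight distribution in the infinite network. Next to the pair in the proposition, place one I neuron at distances between $\sigma_I$ and $\sigma_E$ from both members, with no other inputs. It fires at every step and cannot inhibit the pair. This arrangement has positive probability, so a positive fraction of inhibitory strengths grows as $\eta_pt$.

## IV. Discussion

We have shown that random placement of neurons produces a Griffiths phase when the gain is $\tanh$, and that its lower edge is $\gamma=1$ for every level of heterogeneity. Near that edge, the exponent is set by unusually dense excitatory regions. Their density diverges as $\delta\to0$, which accounts for the factor $\sqrt\delta$ inside the logarithm in Eq. (3). That factor is absent from the usual theory of diluted lattices [5,6].

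Two conclusions of Ref. [9] therefore need qualifying in the infinite-size, long-time limit. The choice of gain matters, and inhibitory homeostasis does not eliminate rare-region effects.

Several questions remain open. Part (b) and the proposition cover the couplings simulated in Ref. [9], but our power-law upper bounds on $\rho$ hold only in the ranges of parts (c) and (d). We have not estimated $\delta_0$, located the upper edge of the phase, or proved that $\alpha_-=\alpha_+$ at fixed $\delta$. The exponent (3) is also large near the onset, so this regime will be hard to see by direct simulation.

## Appendix A: Lifetime of a dense chain

Throughout the appendices, $\zeta>0$ is a small fixed number. Except in Appendices B and C3, $\delta$ is sufficiently small depending on $\zeta$. Constants $c,C>0$ may depend on $\zeta$ but not on $\delta$, $\varepsilon$ or $t$. The constants in $O(\zeta)$ are absolute, and $o(\cdot)$ refers to $\delta\to0$.

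### 1. Construction

Set

$$\ell=\lceil\delta^{-1/2+\zeta}\rceil,\qquad m=\lceil\delta^{-1/2-3\zeta}\rceil,\qquad n=m\ell^2,$$

so that $nV$ is of order $\delta^{-\zeta}$.

A *block* consists of $\ell\times\ell$ clumps of $m$ E neurons. Each clump lies within $0.04$ of a point of a square grid of spacing 2. In each of the two bottom corner clumps, one neuron, the *port*, lies instead within $0.04$ of the point shifted horizontally outwards by $0.25$. A *chain* is a row of $B$ blocks whose facing columns are $3.8$ apart, with no other neuron within distance 4 of the rectangle spanned by the grid points.

Two neurons of a block are then connected exactly when their clumps coincide or are adjacent, diagonals included. Consecutive blocks are joined only through a pair of ports. The chain receives no other input.

A disc of area $a$ holds exactly $m$ relocated E neurons with probability at least $e^{-a}(\varepsilon a/m)^m$. Emptying the rest of the region has probability at least $(\varepsilon/e)^{CB\ell^2}$. A chain therefore occurs at a prescribed place with probability at least

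$$\big[e^{-C}\varepsilon^{1+C/m}/m\big]^{Bn}.\tag{A1}$$

### 2. One block

Consider one block with the others switched off. Let $y_v$ be the active fraction of clump $v$, and let $d_v$ be the in-degree of its ordinary neurons. Put $Q(v,v)=(m-1)/d_v$, and $Q(v,v')=m/d_v$ for adjacent clumps. This matrix is stochastic and reversible with respect to the probability $\pi_v\propto d_v$, and $c\le\ell^2\pi_v\le1+o(1)$.

We use a theorem of Morris and Peres [18]. For a finite chain with holding probabilities bounded below and conductance profile $\Phi$, one has $|Q^u(v,v')/\pi_{v'}-1|\le\eta$ once $u\ge1+C\int_{4\min\pi}^{4/\eta}dx/[x\Phi(x)^2]$. On a square box, $\Phi(x)\ge c/(\ell\sqrt{\min(x,1/2)})$. Thus

$$Q^u(v,v')\le C\Big(\frac1{u+1}+\frac1{\ell^2}\Big),\qquad \|Q^u(v,\cdot)-\pi\|_1\le Ce^{-cu/\ell^2}.\tag{A2}$$

The active fraction of the inputs of a neuron in $v$ is at most $\frac m{m-1}(Qy)_v$. Its average over the clump lies between $(1-m^{-2})(Qy)_v$ and $(Qy)_v$, the loss being due to the extra input of a port. Since $m^{-2}=o(\delta)$ and $x-x^3/3\le\tanh x\le x$, the next state $y'$ obeys

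$$\big[1+\delta-\tfrac13(\max y)^2-o(\delta)\big](Qy)_v\le\langle y_v'\rangle\le(1+\delta)(Qy)_v\tag{A3}$$

whenever $\max y\le2\sqrt\delta$.

Write $Y=\sum_v\pi_vy_v$, $\operatorname{osc}y=\max y-\min y$, $x_*=\sqrt{3\delta}$ and $h=\zeta x_*$. Define

$$A(x)=\max\{\delta-(x+2h)^2/3,\,0\},\qquad\phi(Y)=2(1-\zeta)\int_0^YA(x)\,dx.$$

Then $\phi\le V$ and $\phi(x_*-7h)=(1-O(\zeta))V$.

A *run* starts from a state with $\operatorname{osc}y\le h$ and $0<Y<x_*-3h$. It ends at the first time $\tau$ at which $Y=0$, or $Y\ge x_*-3h$, or $\operatorname{osc}y>2h$. It *succeeds* if $\tau\le\delta^{-3}$ and only the second condition holds. In that case $\min y\ge x_*-5h$.

**Lemma 1.** *A run fails with probability at most $e^{-n\phi(Y(0))}+\exp(-\delta^{-2\zeta})$.*

*Proof.* Before time $\tau$ we have $\max y\le Y+2h<2\sqrt\delta$ and $A(Y)\ge\zeta\delta$. Put $\nu=nY$ and $S=n(Y'-Y)$. Then $\nu\ge c$ and $\delta^2\nu=o(1)$. Equation (A3) and the independence of the updates give

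$$[A(Y)-o(\delta)]\nu\le\langle S\rangle\le\delta\nu,\qquad\langle S^2\rangle\le(1+o(1))\nu.$$

Since $S-\langle S\rangle$ is a sum of independent bounded variables of total variance at most $C\nu$, we also have $\langle e^{|S|/\sqrt\nu}\rangle\le C$.

Now $0\le\phi'\le2\delta$ and $|\phi''|/n\le C\delta^{2+\zeta}$. Taylor's formula gives, with $\phi'=\phi'(Y)$,

$$e^{-n[\phi(Y')-\phi(Y)]}\le1-\phi'S+\tfrac12\big[\phi'^2+o(\delta^2)\big]S^2+C\delta^3|S|^3e^{2\delta|S|}.$$

The last term has mean at most $C\delta^3\nu^{3/2}=o(\delta^2\nu)$. The mean of the right side is therefore at most

$$1-\nu\big[2\zeta(1-\zeta)A(Y)^2-o(\delta^2)\big]\le1-c\delta^2.$$

Hence $(1-c\delta^2)^{-t}e^{-n\phi(Y(t))}$, stopped at $\tau$, is a supermartingale. It follows that

$$\Pr[Y(\tau)=0]\le e^{-n\phi(Y(0))},\qquad\Pr[\tau>\delta^{-3}]\le e^{nV-c/\delta}.$$

It remains to control the oscillation. For $t\le\tau$, let $\xi(t)$ be $y(t)$ minus its conditional mean given the previous state, and set $\xi(t)=0$ afterwards. Let $U=\lceil\ell^2\ln\ell\rceil$ and $u=\min(t,U)$. By Eq. (A3), for $t\le\tau$,

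$$y(t)=Q^uy(t-u)+O(U\delta^{3/2})+\sum_{j<u}Q^j\xi(t-j).$$

The first term has oscillation at most $h$, by the initial condition if $t\le U$ and by Eq. (A2) otherwise. The second term is $o(h)$.

Each component of the third term is a martingale sum over single-neuron updates. Its increments are at most $1/m$, and its total conditional variance is at most

$$\Sigma=\frac{3\sqrt\delta}{m}\sum_{j<U}\max_{v,v'}Q^j(v,v')\le\frac{C\sqrt\delta\,\ln\ell}{m}.$$

By Freedman's inequality [19], its absolute value exceeds $x$ with probability at most $2\exp[-x^2/(2\Sigma+2x/(3m))]$. For $x=h/4$ this is at most $2\exp(-c\delta^{-3\zeta}/\ln\ell)$. A union bound over the clumps and over $t\le\delta^{-3}$ completes the proof. ∎

Let $x_1=x_*-6h$. Call a block *charged* if both ports are active and $|y_v-x_1|\le h/2$ for all $v$. Put $T_0=\lceil\delta^{-6}\rceil$.

**Lemma 2.** *If neurons are switched off at suitable times, the following hold.*

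*(i) Maintenance: a charged block is charged again after between 1 and $T_0$ steps, except with probability $e^{-(1-O(\zeta))nV}$.*

*(ii) Ignition: a silent block next to a currently charged block becomes charged within $T_0$ steps with probability at least $\delta^2$, using the neighbor only in the first step.*

*Proof.* For (i), perform a run. After a success, keep exactly $\lfloor x_1m\rfloor$ active neurons in each clump and take one more step. By Eq. (A3) and Freedman's inequality, the new state has $|y_v-x_1|\le h/2$ for all $v$, except with probability $\exp(-\delta^{-2\zeta})$. The ports fire independently, each with probability at least $c\sqrt\delta$. If the block is not charged, repeat from this state, up to $\lceil\delta^{-2}\rceil$ times. The failure probability is at most

$$\lceil\delta^{-2}\rceil\big[e^{-n\phi(x_*-7h)}+2\exp(-\delta^{-2\zeta})\big]+(1-c\delta)^{\delta^{-2}}.$$

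This proves (i), because $nV$ is of order $\delta^{-\zeta}$.

For (ii), the facing port fires with probability at least $c/m$. With this single active neuron, $n\phi(Y)\ge c\delta$, so the first run succeeds with probability at least $c\delta$. Continue as in (i). The overall probability is at least $c\delta/m\ge\delta^2$. ∎

### 3. The chain

We now define a process that lies below the true one. All blocks start charged. A charged block starts a maintenance trial. A block whose trial fails is emptied, and it starts an ignition trial as soon as a neighbor is charged. A block is *lit* during a successful maintenance trial, endpoints included. A lit block always contains an active neuron.

Divide time into epochs of length $T=\lceil\delta^{-10}\rceil$. Block $j$ has a *fault* in epoch $k$ if one of the maintenance trials it starts in that epoch fails, or if it starts at least $\lceil\delta^{-3}\rceil$ ignition trials there and the first $\lceil\delta^{-3}\rceil$ all fail.

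A trial uses only the random numbers of its own block between its start and its end. We may therefore generate the trials in full, in order of their starting times. Let each outcome be decided by its own uniform variable, labeled by block, epoch, type of trial and ordinal number. Faults at distinct pairs $(j,k)$ are then contained in independent events of probability at most

$$q=Te^{-(1-O(\zeta))nV}+(1-\delta^2)^{\delta^{-3}}=e^{-(1-O(\zeta))nV}.$$

Suppose a block has no fault in an epoch. If it is lit at the start, it stays lit. If instead a neighbor is lit throughout, the block is lit by the end, because $T>T_0+2T_0\lceil\delta^{-3}\rceil$.

Call $(j,k)$ *good* if block $j$ has no fault in epochs $k$ and $k+1$, and *bad* otherwise. Suppose the sites $(J_k,k)$, $0\le k\le t$, are good and $|J_{k+1}-J_k|\le1$. By induction, block $J_k$ is lit throughout epoch $k+1$, so the chain is active at time $t$.

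To find such a sequence we use the Lipschitz-percolation argument of Ref. [20]. In $\{0,\dots,B\}\times\{0,\dots,t\}$, allow a right step $(j,k)\to(j+1,k)$ if its endpoint is bad, and always allow left steps $(j,k)\to(j-1,k\pm1)$. Let $J_k-1$ be the largest $j$ for which $(j,k)$ can be reached from column 0. Then $|J_{k+1}-J_k|\le1$, and all sites $(J_k,k)$ are good unless column $B$ is reached.

A self-avoiding path from column 0 to a given site of column $B$ has $D$ left steps and $B+D$ right steps, for some $D\ge0$. There are at most $2^{B+3D}$ such paths, and $2^{B+D}$ ways of assigning a fault to each right step. Every column needs a fault of its own, and one fault serves at most two sites. Column $B$ is thus reached with probability at most

$$(t+1)\sum_{D\ge0}4^B16^Dq^{\max\{B,(B+D)/2\}}\le3(t+1)(64q)^B.$$

With $B=\lceil\ln(6t+6)/\ln(1/(64q))\rceil$, the chain is active at time $t$ with probability at least $1/2$. Its area is $O(\ln t)$ at fixed $\delta$, so Eq. (A1) and translation invariance give

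$$\alpha_+\le\frac{(1+C/m)\ln(1/\varepsilon)+\ln m+C}{(1-O(\zeta))V}\le(1+O(\zeta))\,\alpha_0.\tag{A4}$$

This is the bound on $\alpha_+$ in part (c). Raising $\gamma$ can only prolong the activity of the same chain. This proves part (b) and the bound on $\alpha_+$ in part (d).

## Appendix B: Communication between rare regions

Consider a finite set of E neurons that fire with probabilities $p_i=\tanh(\gamma_iz_i)$. Here $\gamma_i\le2$, $z=Ps$, and $P_{ij}=1/k_i^E$ for connected neurons, so $P$ is substochastic. Tile the plane with square cells of side $3.4$, and measure distances between cells in the maximum norm. One step of $P$ covers distance at most 1.

Let $\mu>0$ be sufficiently small, and suppose that finitely many cells are *marked*. The *zone* of a marked cell is the $3\times3$ square of cells around it. Each neuron in a zone is attached to one marked cell whose zone contains it. The other neurons form the *bulk*. We assume:

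- Bulk neurons satisfy $p_i\le(1-\mu)z_i$.
- Each marked cell has an integer weight that is at least $\mu^{-1/3}$ and at least the number of neurons attached to it.

### 1. Clusters

We use the cumulative merging of Ménard and Singh [13], with the faster-growing radius $r(w)=e^{\sqrt w}$. Start from single marked cells. As long as two clusters of weights $w,w'$ have zones within distance $r(\min\{w,w'\})$, merge them and add their weights. Distances and diameters of clusters refer to their zones. At the end, distinct clusters satisfy

$$\operatorname{dist}(a,b)>r(\min\{w_a,w_b\})\ge R:=\exp(\mu^{-1/6}).\tag{B1}$$

A cluster of weight $w$ has at most $w/3$ marked cells, and each of its mergers bridges a gap of at most $r(w/2)$. Its diameter is therefore at most $w\,r(w/2)$.

**Lemma 3.** *At most $e^{Cw}$ sets of cells can occur as a cluster of weight $w$ containing a given cell, where $C$ is absolute.*

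*Proof.* For $w'\le w$ we have $\sqrt w+\sqrt{w'}-\sqrt{w+w'}\ge\frac12\sqrt{w'}$. By induction, the sum of $\sqrt{\min\{w',w''\}}$ over the mergers forming a cluster of weight $w$ is at most $2(w-\sqrt w)$. Each merger joins two marked cells at distance at most $3r(\min\{w',w''\})$. The marked cells are thus spanned by a tree whose edge vectors $x$ satisfy $\sum\ln|x|\le4w$.

There are at most $4^j$ rooted plane trees with $j$ vertices, and $\sum_{x\in\mathbb Z^2\setminus0}|x|^{-3}<14$. The count is at most $\sum_{j\le w}4^j14^je^{12w}$. ∎

### 2. Expansion in reignitions

The mean activity $\langle s_i(t)\rangle$ is an increasing, subadditive function of the initially active set, as for the processes of Harris [21]. To see this, note that $p_i(X\cup X')\le p_i(X)+p_i(X')$. Update $X$ using the lower end of each uniform random number and $X'$ using the upper end. The union of the results stochastically dominates the update of $X\cup X'$, and the claim follows by induction on $t$.

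Number the clusters $1,2,\dots$ by nondecreasing weight. We use the following notation:

- $\mathcal N_b$ is the network in which clusters with index above $b$ cannot fire at times $t\ge1$.
- $\Gamma_b(i,j)=\sum_{t\ge0}\langle s_i(t)\rangle$ in $\mathcal N_b$, started with only $j$ active.
- $M_b$ is the expected total number of spikes of cluster $b$ in $\mathcal N_b$, started fully active.
- $\mathbf 1_b$ is the indicator vector of the neurons of cluster $b$, and $\mathbf 1$ is the vector of ones.
- $g=\sum_{u\ge0}(1-\mu)^uP^u$ and $\beta=(3/\mu)e^{-\mu R/4}$.

We have $\Gamma_0\le g$, $Pg\le2g$, $g\mathbf 1\le\mathbf 1/\mu$, and

$$\sum_jg(i,j)\,e^{\mu\operatorname{dist}(i,j)/2}\le3/\mu.\tag{B2}$$

**Lemma 4.** *(i) If $4M_aw_a\le e^{w_a}$ for all $a<b$, then for every vector $0\le\mathbf v\le\mathbf 1$,*

$$\mathbf 1_b^\top P\,\Gamma_{b-1}\mathbf v\le2\,\mathbf 1_b^\top g\,\mathbf v+4\beta w_b/\mu.$$

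*(ii) If $4M_aw_a\le e^{w_a}$ for all $a$, then the full network satisfies*

$$\langle s_i(t)\rangle\le2^{-\lfloor t/\Theta\rfloor},\qquad\Theta=\big\lceil20\mu^{-2}\max\{1,\max_aM_aw_a\}\big\rceil.$$

*Proof.* The network $\mathcal N_b$ is $\mathcal N_{b-1}$ with the spikes of cluster $b$ added. By subadditivity, a spike added at $j'$ raises the expected number of present and future spikes of $i$ under $\mathcal N_{b-1}$ by at most $\Gamma_{b-1}(i,j')$.

Start from $j$. The two networks agree until the first added spike, which occurs with probability at most $2(\mathbf 1_b^\top P\Gamma_{b-1})_j$. Given that it occurs, the expected number of added spikes is at most $M_b$. Summing the increments over time gives

$$\Gamma_b\le\Gamma_{b-1}+2M_b\,\Gamma_{b-1}\mathbf 1_b\mathbf 1_b^\top P\,\Gamma_{b-1}.$$

Put $W_a=4M_a\mathbf 1_a\mathbf 1_a^\top$. Iterating, as in the usual node-by-node elimination of paths, and using $Pg\le2g$, we obtain

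$$\Gamma_b\le g+\sum_{l\ge1}\ \sum_{a_1\dots a_l}gW_{a_1}g\cdots W_{a_l}g.\tag{B3}$$

The sum runs over words in the letters $1,\dots,b$ in which any two equal letters are separated by a larger one.

Take such a word, preceded by a letter $a_0$ larger than all of its letters. Let $D=\sum_{p=1}^l\operatorname{dist}(a_{p-1},a_p)$, and let $\Delta$ be the sum of the diameters of $a_1,\dots,a_l$. We claim that

$$\sum_{p=1}^lw_{a_p}\le\mu D/4.\tag{B4}$$

Let $N_w$ be the number of positions $p\ge1$ with weight $w$. From each, go back to the last earlier position with weight at least $w$. Its letter is different, since otherwise a larger letter would lie between them. By Eq. (B1), this stretch of the word spans a distance greater than $r(w)$. For fixed $w$ the stretches do not overlap, so $N_wr(w)\le D+\Delta$. Therefore, for small $\mu$,

$$\Delta\le(D+\Delta)\sum_{w\ge\mu^{-1/3}}\frac{w\,r(w/2)}{r(w)}\le\frac{D+\Delta}2.$$

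Thus $\Delta\le D$, and $\sum_wwN_w\le2D\sum_{w\ge\mu^{-1/3}}w/r(w)\le\mu D/4$. This proves Eq. (B4).

Define $\bar g(a,a')=\mathbf 1_a^\top g\mathbf 1_{a'}/w_a$. Equations (B1) and (B2) give

$$\sum_{a'\ne a}\bar g(a,a')\,e^{\mu\operatorname{dist}(a,a')/4}\le\beta\le\tfrac12.\tag{B5}$$

With $a_0=b$, the hypothesis of (i) and Eq. (B4) imply

$$\mathbf 1_b^\top gW_{a_1}g\cdots W_{a_l}g\mathbf 1\le\frac{w_b}\mu\prod_{p=1}^l4M_{a_p}w_{a_p}\,\bar g(a_{p-1},a_p)\le\frac{w_b}\mu\,e^{\mu D/4}\prod_{p=1}^l\bar g(a_{p-1},a_p).$$

By Eq. (B5), words of length $l$ contribute at most $w_b\beta^l/\mu$. Summing over $l$ and using $Pg\le2g$ proves (i).

For (ii), split each word at its unique largest letter and apply Eq. (B4) to both halves, reading the left half backwards. Only the factor $4M_aw_a$ of the largest letter remains. For the full network, Eq. (B5) then gives

$$(\Gamma\mathbf 1)_i\le\mu^{-1}+8\mu^{-2}\max_aM_aw_a<\Theta/2.$$

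Let $G_u(i,j)=\langle s_i(u)\rangle$ when only $j$ starts active. Since $\Gamma=\sum_uG_u$, each $i$ has some $u\le\Theta$ with $\sum_jG_u(i,j)\le\frac12$. From the fully active state, mean activities do not increase with time. Subadditivity now yields

$$\langle s_i(t)\rangle\le\sum_jG_u(i,j)\langle s_j(t-u)\rangle\le\tfrac12\max_j\langle s_j(t-\Theta)\rangle.\qquad∎$$

## Appendix C: Upper bounds on the activity

Discarding inhibition gives the dynamics of Appendix B with $\gamma_i=\gamma k_i^E/k_i$. Its state near the origin up to time $t$ depends only on a box of $O(t^2)$ cells. We switch off the neurons outside the box, while still counting them in degrees and weights, and we mark only cells in or next to the box.

### 1. Lifetime of a dense cluster

For part (c), raise every $\gamma_i$ to $\gamma$, and set $K=\lfloor\delta^{-1/2}/4\rfloor$ and $\mu=2\delta$. If $k_i^E\le K$, then $z_i$ is zero or at least $1/K$. By concavity,

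$$p_i\le K\tanh(\gamma/K)\,z_i.\tag{C1}$$

For this $K$, the prefactor is at most $1+\delta-\frac{16}3\delta+O(\delta^2)\le1-\mu$.

Mark the cells containing more than $K/9$ E neurons. Every neuron with $k_i^E>K$ then lies in a zone. Attach the neurons of a marked cell to that cell, and let each weight be the number of attached neurons. The assumptions of Appendix B hold.

**Lemma 5.** *With $T_1=\lceil\delta^{-2}\rceil$, every cluster satisfies $M_b\le(2T_1+1)\,w_b\,e^{(1+2\zeta)Vw_b}$. In particular, $4M_bw_b\le e^{w_b}$.*

*Proof.* The second claim follows from the first because $w_b>K/9$. We prove the first by induction on $b$, so Lemma 4(i) is available. We modify the dynamics so that cluster $b$ dies, and then bound the cost of the modification.

Define $\chi(x)=\max\{\delta-x^2/3,0\}+\zeta\delta$, and set

$$x_{T_1}=2\sqrt\delta,\qquad x_{t+1}=[1-\chi(x_t)]x_t,\qquad\theta_t=2\chi(x_t).$$

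Start $\mathcal N_b$ fully active. In the update from time $t$, let the neurons of cluster $b$ fire with probability

$$\tilde p=\begin{cases}p&t<T_1,\\ p-\theta_tp(1-p)&T_1\le t<2T_1,\\ 0&t\ge2T_1.\end{cases}$$

Averages below refer to this modified dynamics. Let $H$ be its relative entropy with respect to the original one. By the chain rule, $H$ is the expected sum of the Bernoulli relative entropies $\mathcal D(\tilde p\|p)$ over all updates.

*First stage.* There is no entropy cost. By Jensen's inequality, the largest mean activity is bounded by iterating $x\mapsto\tanh\gamma x$. For $x\ge2\sqrt\delta$, this increasing map multiplies $x$ by at most $1-\delta/4$. Hence all mean activities are at most $2\sqrt\delta$ at time $T_1$.

*Second stage.* We have $\theta p^2\le\frac12\theta^{3/2}p+\frac12\theta^{1/2}p^3$, and $p^3\le3(\gamma z-p)$ for $p=\tanh\gamma z$. Therefore

$$\tilde p\le F(z):=\big(1-\theta+\tfrac12\theta^{3/2}-\tfrac32\theta^{1/2}\big)\tanh\gamma z+\tfrac32\theta^{1/2}\gamma z.$$

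The function $F$ is concave and increasing, and

$$F(x_t)=x_t\big[1+\delta-x_t^2/3-\theta_t+O(\delta^{3/2})\big]\le x_{t+1}.$$

For bulk neurons we use $(1-2\delta)x_t\le x_{t+1}$. No other cluster lies within distance $R$ of $b$, and $R\ge4T_1$. By induction and Jensen's inequality, $\langle s_i(t)\rangle\le x_t$ for all $i$ within distance $R-t$ of the cluster, for $T_1\le t\le2T_1$.

The cost of one update is

$$\mathcal D(\tilde p\|p)=\int_{\tilde p}^p\frac{u-\tilde p}{u(1-u)}\,du\le\frac{\theta^2p}{2(1-\theta)}.$$

Moreover $\langle p\rangle\le\gamma x_t$ and $\frac12\theta_t^2x_t=2\chi(x_t)(x_t-x_{t+1})$. Since $\chi$ is nonincreasing, this stage costs at most

$$(1+O(\delta))\,w_b\int_0^{2\sqrt\delta}2\chi(x)\,dx=(1+O(\delta))(1+\sqrt3\,\zeta)Vw_b.$$

*Third stage.* The network now evolves as $\mathcal N_{b-1}$, and each update costs $-\ln(1-p)\le2\gamma z\le4z$. Let $\mathbf v=\langle s(2T_1)\rangle$. Its entries are at most $e^{-\zeta/\delta}$ within distance $R/2$ of the cluster. By subadditivity, Lemma 4(i) and Eq. (B2), the cost over all remaining time is at most

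$$4\,\mathbf 1_b^\top P\,\Gamma_{b-1}\mathbf v\le8w_b\big(e^{-\zeta/\delta}/\mu+\beta+2\beta/\mu\big)=o(V)\,w_b.$$

Altogether $H\le(1+2\zeta)Vw_b$. By Jensen's inequality, an event that is certain under the modified dynamics has probability at least $e^{-H}$ under the original one. So, with at least this probability, cluster $b$ never fires after time $2T_1$. By monotonicity the same holds from every initial state. Restarting at the first spike after each failed window gives $M_b\le(2T_1+1)w_be^H$. ∎

### 2. Average over networks

A cluster of weight $w$ has $j\le9w/K$ marked cells, and its zones contain $w$ E neurons. Fix any set of $j$ cells. Its zones contain at most $144j$ excitatory lattice sites, together with a Poisson number $X$ of relocated E neurons of mean at most $105j\varepsilon$. Markov's inequality for $(K/\varepsilon)^X$ gives

$$\Pr[X\ge w-144j]\le(\varepsilon/K)^{w-144j}e^{105jK}.$$

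By Lemma 3, a given cell belongs to a cluster of weight at least $w$ with probability at most $2\lambda^w$, where

$$\lambda=e^C(\varepsilon/K)^{1-C/K}\le\tfrac12.\tag{C2}$$

Take $w_*=(1-\zeta)\ln t/[(1+2\zeta)V]$. Except with probability $Ct^2\lambda^{w_*}$, all clusters have weight below $w_*$. Lemmas 4(ii) and 5 then give $\Theta\le t^{1-\zeta/2}$ for large $t$. The E activity near the origin is then smaller than any power of $t$, and by Eq. (2) so is the I activity.

The number of neurons in a $2\times2$ square has all moments. By Hölder's inequality, the exceptional networks contribute at most a constant times $(t^2\lambda^{w_*})^{1-\kappa}$ to $\rho(t)$, for every $\kappa>0$. Hence

$$\alpha_-\ge\frac{(1-\zeta)\ln(1/\lambda)}{(1+2\zeta)V}-2\ge(1-O(\zeta))\,\alpha_0.\tag{C3}$$

Since $\zeta$ is arbitrary, Eqs. (A4) and (C3) prove part (c).

### 3. Weak heterogeneity

Fix $1<\gamma<10/9$, keep $\gamma_i=\gamma k_i^E/k_i$, and choose a small $\mu\le1-0.9\gamma$. A *defect* is a vacated lattice site or a relocated neuron, of either type. Mark every cell containing a defect. Bulk neurons have regular surroundings, so $p_i\le0.9\gamma z_i\le(1-\mu)z_i$. Give a marked cell with $n'$ attached neurons the weight $\lceil20/\mu\rceil(1+n')$.

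Repeat the induction of Lemma 5, now silencing cluster $b$ from the first update. It has at most $\mu w_b/20$ neurons, so

$$H\le4\,\mathbf 1_b^\top P\,\Gamma_{b-1}\mathbf 1\le(0.4+16\beta/\mu)\,w_b\le w_b/2.$$

Thus $M_b\le w_be^{w_b/2}$ and $4M_bw_b\le e^{w_b}$.

Every marked cell contains a defect, and every zone has a bounded number of lattice sites. The zones of a cluster of weight $w$ therefore contain at least $c\mu w$ defects. For a fixed set of at most $w$ cells, the number $X$ of defects in its zones satisfies $\mathbb E\,\varepsilon^{-X}\le e^{Cw}$. For small $\varepsilon$, Eq. (C2) is thus replaced by $\lambda=e^C\varepsilon^{c\mu}$.

Taking $w_*=\frac12\ln t$ gives $\Theta=O(\sqrt t)$. As before,

$$\alpha_-\ge\tfrac12\big[c\mu\ln(1/\varepsilon)-C\big]-2.$$

This completes the proof of part (d).

## Appendix D: Finite-size scaling

Take the $\tanh$ gain, hold all neurons outside a square of side $L$ silent, and let $\tau_L$ be the extinction time. For small $\delta$ and any $\varepsilon>0$, with probability tending to one as $L\to\infty$,

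$$\frac{\ln\tau_L}{\ln L^2}=\frac{1+O(\zeta)}{\alpha_0}.$$

For the upper bound, Eq. (C2) shows that with probability tending to one, no cluster has weight above $(1+\zeta)\ln L^2/\ln(1/\lambda)$. Lemma 5 then gives $\Theta\le L^{2(1+O(\zeta))/\alpha_0}$. By Lemma 4(ii) and a union bound, all $O(L^2)$ neurons are silent after $\Theta\ln^2L$ steps, again with probability tending to one.

For the lower bound, Appendix A shows that a prescribed location holds a chain still active at time $t$ with probability at least $t^{-\alpha'}$, where $\alpha'=(1+O(\zeta))\alpha_0$. Take $t=L^{2(1-\zeta)/\alpha'}$. The square contains of order $L^2/\ln L$ disjoint locations, and they are independent. With probability tending to one, at least one of them succeeds.
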